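\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bits}{\{0,1\}}
\newcommand{\Seal}{\mathrm{Seal}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Sat}{\mathrm{Sat}}

\title{Separating Amortized from Worst-Case Update Time\\ for Fully-Dynamic Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can every fully-dynamic data structure be deamortized? We show that, if one-way functions exist, the answer is no, unless \emph{every} problem computable in almost-linear time can be maintained in $O(N^\eps)$ time per update for every $\eps>0$, where $N$ is the input length. This second assumption is also necessary for a polynomial gap. If Circuit-SAT moreover has no exponential speed-up over exhaustive search, the gap is essentially as large as it can be: there is a problem with $O(1)$ deterministic amortized update time which does not admit $O(N^{1-\eps})$ worst-case update time, even with randomization and polynomial preprocessing. Our problems have a one-bit output, are defined on all inputs, and allow any input bit to be flipped at any time. They are specified by a public random key, which we show how to remove under further assumptions from cryptography and complexity theory. To our knowledge, these are the first polynomial separations of the two measures for fully-dynamic decision problems.
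\end{abstract}

\section{Introduction}\label{sec:Intro}
The update time of a dynamic data structure is measured in one of two ways. An amortized bound limits the average cost of the updates so far, and a worst-case bound limits the cost of each of them. For many fully-dynamic problems, a good amortized bound came first and a comparable worst-case bound was found much later. For minimum spanning forest, Holm et al.~\cite{HLT} obtained polylogarithmic amortized time, while the worst-case bound stayed at about $\sqrt n$ until the work of Wulff-Nilsen~\cite{WN} and of Nanongkai et al.~\cite{NSW}. Each such result has needed ideas specific to its problem. Whether this is necessary, or whether all fully-dynamic problems can be deamortized, has remained open.

Gaps are known when updates cannot be taken back. Union-find takes inverse-Ackermann amortized time~\cite{Tarjan} but $\Omega(\log n/\log\log n)$ worst-case time~\cite{FS89}. Ko~\cite{Ko} recently showed a gap of $O(1)$ versus $\Omega((\log n/\log\log n)^2)$ for matching a regular expression against a growing text. For incremental and decremental graph problems, there are conditional polynomial gaps~\cite{AV,HKNS}.

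For fully-dynamic problems, the separation recorded in the survey part of Bernstein et al.~\cite{BBFKS} is for maximal independent set. There, a single update can force $\Omega(n)$ changes to the output~\cite{AOSS}, although polylogarithmic expected time per update is possible~\cite{BDHSS,CZ}. This gap comes from the cost of writing the output, and it disappears if the time of an update is measured in expectation. It says nothing about decision problems.

There is a reason why the usual conditional lower bounds do not help. A typical reduction performs some expensive updates, rolls the memory back, and repeats. For an incremental problem, rollback invalidates the amortized analysis. For a fully-dynamic problem, the reduction can perform the inverse updates instead, so it bounds the amortized time as well.

\subsection{Our results}
A \emph{problem} is a family of functions $f_N:\bits^N\to\bits$. An update flips one input bit, after which the data structure reports the value of $f_N$. One may think of the bits as the edges of a graph on a fixed vertex set. A \emph{keyed problem} also depends on a public string $\kappa_N$, which never changes and which every data structure receives during preprocessing. A statement holds \emph{for almost all keys} if it holds with probability $1$ when the strings $\kappa_N$ are uniform and independent.

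Our amortized structures are deterministic and use linear preprocessing time. Our lower bounds allow randomization against an oblivious adversary and polynomial preprocessing time, and they hold even if the time of each update is only bounded in expectation. The main result is the following dichotomy.

\begin{theorem}\label{Thm:Main}
Assume that one-way functions exist. Then exactly one of the following holds.
\begin{enumerate}
\item[(A)] Every problem computable in time $N^{1+o(1)}$ has worst-case update time $O(N^\eps)$, for every constant $\eps>0$.
\item[(B)] There are a keyed problem and a constant $\gamma>0$ such that, for almost all keys, the problem has constant amortized update time but does not have worst-case update time $O(N^\gamma)$.
\end{enumerate}
\end{theorem}

Alternative (A) would apply to directed reachability, to unweighted shortest paths, and to the evaluation of general circuits. Any polynomial lower bound for any such problem, however small its exponent, therefore gives a separation. In particular, the theorem is not tied to a specific fine-grained conjecture.

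\paragraph{The size of the gap:}
A problem with constant amortized update time can be solved from scratch in $O(N)$ time, so the gap is at most linear. To come close to this, we use the following \emph{circuit hypothesis}: for no $\gamma>0$ is there a randomized algorithm which, for all large $v$, decides in time $2^{(1-\gamma)v}$ whether a given circuit with $v$ inputs and a description of at most $2^{\gamma v}$ bits is satisfiable. It follows from the hypothesis that CNF-SAT with $m$ clauses of unbounded width has no randomized $2^{(1-\gamma)v}m^{O(1)}$ time algorithm, which remains open after the recent refutations of ETH~\cite{MIT}.

\begin{theorem}\label{Thm:Gap}
Assume that one-way functions exist and that the circuit hypothesis holds. For every $\eps>0$, there is a keyed problem with keys of at most $N^\eps$ bits which, for almost all keys, has constant amortized update time but does not have worst-case update time $O(N^{1-\eps})$.
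\end{theorem}

\paragraph{Removing the key:}
The key can be avoided at the price of stronger assumptions. The \emph{non-uniform circuit hypothesis} says that for every $\gamma>0$ and all large $v$, no randomized program of length at most $2^{(1-\gamma)v}$ performs the task above in time $2^{(1-\gamma)v}$.

\begin{theorem}\label{Thm:NoKey}
Assume that injective one-way functions exist, that $\mathrm{prBPP}=\mathrm{prP}$, that there is no optimal propositional proof system, and that the non-uniform circuit hypothesis holds. For all constants $\eps>0$ and $p$, there is a problem without a key which has constant amortized update time, but no data structure with preprocessing time $O(N^p)$ and worst-case update time $O(N^{1-\eps})$.
\end{theorem}

\paragraph{Why assumptions are needed:}
Finally, we show that general deamortization \emph{is} possible to some extent if search is easy. An unconditional gap polynomially above $\sqrt N$ would thus give a superlinear lower bound for finding satisfying assignments.

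\begin{theorem}\label{Thm:Converse}
Suppose that a satisfying assignment of a circuit of size $S$, if one exists, can be found deterministically in time $S^{1+o(1)}$. Then every problem with constant amortized update time, with or without a key, has deterministic worst-case update time $O(N^{1/2+\eps})$ for every $\eps>0$.
\end{theorem}

The problems in Theorems~\ref{Thm:Main}--\ref{Thm:NoKey} are built for the purpose, and we do not claim a separation for a natural graph problem. The same was true of the cryptographic separation of oblivious from adaptive adversaries by Beimel et al.~\cite{Beimel}, which preceded the natural separations in~\cite{BBFKS}.

\subsection{High-level description and overview of paper}
We now sketch the proofs. Definitions are collected in Section~\ref{sec:Prelim}.

\paragraph{Sealed problems (Section~\ref{sec:Seal})}
Let $R(s)$ be expensive to compute from a short string $s$. Our input holds a commitment to $s$, encoded by an error-correcting code, and has room for an opening of the commitment. The output is $R(s)$ if the opening is correct and $0$ otherwise. An amortized structure evaluates $R$ when it first sees a correct opening and remembers the result. To make it evaluate $R$ again, the adversary must change the commitment, and because of the code this takes enough updates to pay for the evaluation.

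A worst-case structure has little time while the opening arrives, so it should evaluate $R(s)$ in advance. But $s$ is hidden from it. To prove that it cannot get around this, we run it with a fake key under which one commitment can be opened to every $s$. It cannot detect the substitution, and so it computes $R(s)$ quickly for any $s$ that we choose. Under the fake key our amortized bound no longer applies, which is how we avoid the obstacle described above. The commitment scheme is due to Naor~\cite{Naor} and the fake keys to Di Crescenzo, Ishai, and Ostrovsky~\cite{DIO}.

\paragraph{The dichotomy (Sections~\ref{sec:Main} and~\ref{sec:Reduction})}
If all sealed problems can be deamortized, then the above shows that any computation can be reorganized so that a short part of its input arrives late and is handled in time close to its length. We apply this to the reorganized computation itself, a constant number of times. The result handles a sequence of shorter and shorter batches of updates, each in time close to its length. Rebuilding in the background turns this into a fast dynamic structure for an arbitrary almost-linear time problem.

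\paragraph{The remaining results (Sections~\ref{sec:Gap}--\ref{sec:Converse})}
For Theorem~\ref{Thm:Gap}, we let $R$ be exhaustive search for Circuit-SAT. For Theorem~\ref{Thm:NoKey}, the key is a non-Hamiltonian graph, and we show that the code of a worst-case structure would be a short proof that it is non-Hamiltonian. The use of non-optimality of proof systems to replace a trusted setup comes from Kuykendall and Zhandry~\cite{KZ} and Ilango~\cite{Ilango}. For Theorem~\ref{Thm:Converse}, we search for expensive update sequences and perform and undo them in advance, until none is left.

\section{Preliminaries}\label{sec:Prelim}
We work on a word RAM whose word length is logarithmic in the size parameter. Logarithms are base $2$. Circuits have fan-in and fan-out at most $2$, and a \emph{wire} is an input or the output of a gate. Cryptographic security is against polynomial-size circuits, with security parameter $n$.

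A data structure is given $N$, and the key $\kappa_N$ if there is one, and starts from the input $0^N$. Keys have at most $N$ bits. Any other initial input can be loaded by at most $N$ updates. A problem has \emph{constant amortized update time} if there is a deterministic structure with $O(N)$ preprocessing time which handles every sequence of $t$ updates in total time $O(t)$. It has \emph{worst-case update time} $u$ if there is a randomized structure with polynomial expected preprocessing time such that, for every fixed update sequence, each update takes expected time at most $u$ and each answer is correct with probability at least $2/3$. All bounds are required for large $N$ only.

\paragraph{Staged algorithms:}
In a \emph{staged problem} with size parameter $n$, strings $y_1,\ldots,y_q$ arrive one after another, and then a bit depending on them must be output. Here $q$ is a constant. A \emph{staged algorithm with costs} $(t_1,\ldots,t_q)$ first runs for polynomial time knowing only $n$. It then spends time $O(n^{t_i})$ when $y_i$ arrives. For all fixed $y_1,\ldots,y_q$, it is correct with probability at least $2/3$. Costs are positive integers. By taking the majority of independent copies, the error probability can be reduced to any positive constant.

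\paragraph{Tasks:}
A \emph{task} $R$ is given by integers $q\ge0$, $b\ge\ell\ge1$, and $a_1,\ldots,a_q\ge b$, and by a deterministic program. The program has random access to strings $D_i\in\bits^{n^{a_i}}$ and $s\in\bits^{n^\ell}$, and it outputs a bit $R(D_1,\ldots,D_q,s)$ in time $O(n^b)$. We also view $R$ as a staged problem in which $D_1,\ldots,D_q,s$ arrive in this order.

\paragraph{Codes:}
For every $L$, there is a circuit $E_L$ with $L$ inputs and $L\log^{O(1)}L$ wires, constructible within the same time bound, which maps zero to zero and maps distinct inputs to outputs that differ in at least $L$ positions. For instance, regard the input as the coefficients of a polynomial over a field of characteristic $2$ and size $\Theta(L)$, and evaluate it at $2L$ points by fast multipoint evaluation~\cite{GG}.

\section{Proof of the Dichotomy}\label{sec:Main}
In this section, we derive Theorem~\ref{Thm:Main} from two results that are proved later. The first is shown in Section~\ref{sec:Seal}.

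\begin{theorem}\label{Thm:Seal}
Assume that one-way functions exist. There is an integer $k\ge1$ such that for every task $R$ with $b\ge\ell+k$, there is a keyed problem $\Seal(R)$ with the following properties. Its input length is $N=n^{a+2}$, where $a=\max\{b,a_1,\ldots,a_q\}$, and its keys have $3n^{\ell+1}$ bits.
\begin{enumerate}
\item For almost all keys, $\Seal(R)$ has constant amortized update time.
\item Let $e\ge0$ be an integer. If $\Seal(R)$ has worst-case update time $O(n^e)$ for a set of key sequences of positive measure, then $R$ has a staged algorithm with costs $(a_1+e+1,\ldots,a_q+e+1,\ \ell+k+e)$.
\end{enumerate}
\end{theorem}

To state the second result, let $F$ be a problem and $j\ge2$ a constant. Put $n=\lceil N^{1/j^2}\rceil$ and $h_i=n^{(j+1-i)j}$ for $i=1,\ldots,j+1$, so that $h_1\ge N$ and $h_{j+1}=1$. Define a staged problem $F^{(j)}$ as follows. The string $y_1$ consists of $N$ and some $x\in\bits^N$. For $i=2,\ldots,j$, the string $y_i$ is a list of at most $2h_i$ positions. The output is the value of $F$ after all the listed flips have been applied to $x$. The next theorem is shown in Section~\ref{sec:Reduction}.

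\begin{theorem}\label{Thm:Reduction}
If $F^{(j)}$ has a staged algorithm which spends time $O(Th_i)$ in stage $i$, where $T\ge n$, then $F$ has worst-case update time $O(Tn^j\log n)$.
\end{theorem}

\subsection{Splitting a stage}
Assume in this subsection that one-way functions exist and that (B) fails. By the first part of Theorem~\ref{Thm:Seal}, every problem $\Seal(R)$ then has worst-case update time $O(N^{1/(a+2)})=O(n)$ for a set of key sequences of positive measure. Hence the second part applies to every task with $b\ge\ell+k$, with $e=1$.

\begin{Lem}\label{Lem:Split}
Let a staged problem have an algorithm with costs $t_1\ge\cdots\ge t_q$. Suppose that its last input is a pair $(y,s)$, where $|y|=O(n^{t_q})$, $|s|=n^\ell$, and $1\le\ell\le t_q$. Then the problem in which $y$ arrives in stage $q$ and $s$ arrives in a new stage $q+1$ has an algorithm with costs $(t_1+k+2,\ldots,t_q+k+2,\ \ell+k+1)$.
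\end{Lem}
\begin{proof}
Let $\mathcal A$ be the given algorithm, with its error probability reduced to $1/10$. We describe the state of $\mathcal A$ by strings $W_0,\ldots,W_q$. The string $W_0$ lists the cells written during preprocessing, with their contents at the end of it, sorted by address. For $1\le i<q$, the string $W_i$ is the same kind of list for stage $i$. Registers count as cells. Finally, $W_q$ consists of $y$ and of the random bits that $\mathcal A$ will use in stage $q$. For $i\ge1$, we have $|W_i|=O(n^{t_i}\log n)$, and we pad $W_i$ to length $n^{t_i+k}$. We pad $W_0$ to a polynomial length which is at least as large.

Define a task $R(W_0,\ldots,W_q,s)$ which simulates stage $q$ of $\mathcal A$ on input $(y,s)$. When the simulation reads a cell that it has not itself written, it finds the contents by binary search in $W_{q-1},\ldots,W_0$, in this order. It stops with output $0$ if it exceeds the time bound of $\mathcal A$, so it is defined on all inputs. The running time is $O(n^{t_q}\log^2n)$, and we may take $b=t_q+k$. Then $b\ge\ell+k$, and every $W_i$ has length at least $n^b$ because the costs are non-increasing.

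Theorem~\ref{Thm:Seal} gives a staged algorithm $\mathcal B$ for $R$, whose error probability we reduce to $1/10$. It has polynomial cost for $W_0$, cost $t_i+k+2$ for $W_i$ with $i\ge1$, and cost $\ell+k+1$ for $s$.

The new algorithm works as follows. During preprocessing, it runs the preprocessing of $\mathcal A$ and $\mathcal B$ and gives $W_0$ to $\mathcal B$. In stage $i<q$, it runs stage $i$ of $\mathcal A$ and gives $W_i$ to $\mathcal B$. In stage $q$, it draws the random bits and gives $W_q$ to $\mathcal B$. In stage $q+1$, it gives $s$ to $\mathcal B$ and returns the answer. The costs are as claimed. The strings $W_i$ do not depend on the random bits of $\mathcal B$, so the error probability is at most $2/10$.
\end{proof}

\subsection{Proving Theorem~\ref{Thm:Main}}
Suppose first that (B) fails, and let $F$ be computable in time $N^{1+o(1)}$. Fix $j\ge2$ and let $\ell_i=(j+1-i)j+1$. The tuple $(y_i,\ldots,y_j)$ of inputs to $F^{(j)}$ has $O(h_i\log n)$ bits, so it can be padded to length $n^{\ell_i}$. If all of $y_1,\ldots,y_j$ arrive in one stage, the answer can be computed directly with cost $\ell_1$.

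Now apply Lemma~\ref{Lem:Split} for $i=1,\ldots,j-1$, splitting $(y_i,\ldots,y_j)$ into $y=y_i$ and $s=(y_{i+1},\ldots,y_j)$. By induction, after the $i$th application we may take the cost of stage $r$ to be $\ell_r+i(k+2)$ for $r=1,\ldots,i+1$. These costs are non-increasing, as the next application requires. In the end, stage $i$ takes time $O(Th_i)$ with $T=n^{1+j(k+2)}$. By Theorem~\ref{Thm:Reduction}, $F$ has worst-case update time
\[
  O(n^{1+j(k+3)}\log n)=N^{O(1/j)}.
\]
The constant $k$ does not depend on $j$, so (A) holds.

Conversely, suppose that (A) holds, and fix a keyed problem and a key sequence for which it has constant amortized update time. Let $F(\kappa,x)$ be the output of the amortized structure when it is given the key $\kappa$ and loaded with $x\in\bits^N$, or $0$ if this takes more than $N\log N$ steps. Then $F$ is computable in almost-linear time, so it has worst-case update time $O(N^\gamma)$ for every $\gamma>0$. Loading $\kappa_N$ during preprocessing gives the same bound for the keyed problem. Hence (B) fails. \qed

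\section{Sealed Problems}\label{sec:Seal}
In this section, we prove Theorem~\ref{Thm:Seal}. We describe the construction for a general commitment scheme, since Section~\ref{sec:NoKey} uses a different one.

\subsection{Commitments}
A \emph{commitment scheme} consists of two polynomial-time algorithms. Given a key $\kappa$ and a bit $\beta$, the randomized algorithm $\Com$ outputs a commitment $c$ and an opening $o$, both of fixed length. The deterministic algorithm $\Ver(\kappa,c,\beta,o)$ accepts all such outputs. A key is \emph{binding} if no $c$ has accepted openings for both bits. We choose the integer $k\ge1$ so that, for each key, $\Ver(\kappa,\cdot,\cdot,\cdot)$ is computed by a circuit with at most $n^k$ wires that can be built in time $O(n^k)$.

We commit to a string $s\in\bits^{n^\ell}$ bit by bit, with a separate key for each position, and from now on we write $\kappa$, $c$, and $o$ for the concatenations. The key is binding if it is binding in every position.

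In this section we use the scheme of Naor~\cite{Naor}. One-way functions give a pseudorandom generator $g:\bits^n\to\bits^{3n}$~\cite{HILL}. The key for position $i$ is a string $r_i\in\bits^{3n}$, the opening $o_i\in\bits^n$ is uniform, and the commitment is $c_i=g(o_i)\oplus s_ir_i$. The verifier checks this equation. The second part of the next lemma is from~\cite{DIO}.

\begin{Lem}\label{Lem:Naor}
A uniform key is binding with probability at least $1-n^\ell2^{-n}$. Furthermore, one can sample in polynomial time a key $\kappa$, a commitment $c$, and strings $o_{i,0},o_{i,1}$ for all positions $i$, with the following property. For every $s$, the triple $(\kappa,c,(o_{i,s_i})_i)$ is indistinguishable from a uniform key together with the output of $\Com$ for this key and $s$.
\end{Lem}
\begin{proof}
If $r_i$ is not binding, then $r_i=g(o)\oplus g(o')$ for some $o,o'$. At most $2^{2n}$ of the $2^{3n}$ strings have this form.

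For the second part, choose all $o_{i,\beta}$ uniformly, and set $r_i=g(o_{i,0})\oplus g(o_{i,1})$ and $c_i=g(o_{i,0})$. Then $c_i=g(o_{i,s_i})\oplus s_ir_i$ for both values of $s_i$. Thus in both distributions, $c$ is the same function of the key and the opening. The string $o_{i,1-s_i}$ appears only through $g(o_{i,1-s_i})$, which is added into $r_i$. Replacing these values by uniform strings, one position at a time, makes the key uniform and independent of the opening.
\end{proof}

\subsection{The problem}\label{subsec:Problem}
Let $R$ be a task with $b\ge\ell+k$, and put $a_0=b$. The input of $\Seal(R)$ is divided into the following regions.
\begin{description}
\item[Data region $i$, for $i=0,\ldots,q$:] This has one bit for each wire of the encoding circuit $E_{n^{a_i}}$. The bits for the input wires form a string $D_i$. We read a commitment $c$ from the beginning of $D_0$. Since $|c|<n^{\ell+k}\le n^b$, the last bit of $D_0$ is not part of $c$.
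\item[The opening region:] This has one bit for each wire of the $n^\ell$ verification circuits, except for the wires carrying $c$, whose values are taken from $D_0$. In particular, it contains strings $s$ and $o$.
\end{description}
Data region $i$ has $O(n^{a_i+1})$ bits and the opening region has at most $n^{\ell+k}$ bits. For large $n$, they fit into $N=n^{a+2}$ bits. The remaining bits are ignored, and for all other input lengths the problem is identically $0$.

An input is \emph{valid} if it satisfies the following constraints:
\begin{enumerate}
\item the bit of each gate is the value of that gate on the bits of its input wires,
\item the output bit of each verification circuit is $1$, and
\item the last bit of $D_0$ is $1$.
\end{enumerate}
The value of $\Seal(R)$ is $R(D_1,\ldots,D_q,s)$ on a valid input and $0$ on all other inputs. This defines a total function for every key, binding or not. Each input bit occurs in $O(1)$ constraints.

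\subsection{The amortized structure}
\begin{Lem}\label{Lem:Amortized}
If the key is binding for all large $n$, then $\Seal(R)$ has constant amortized update time.
\end{Lem}
\begin{proof}
During preprocessing, we build the circuits and list the constraints containing each bit, in $O(N)$ time. We maintain the input and the number of violated constraints. We also store the result of the latest evaluation of $R$, and the set $Z$ of positions of $D_0,\ldots,D_q,s$ whose bits differ from what they were at that evaluation. Before the first evaluation, we compare with the zero input. The counter and $Z$ can be updated in $O(1)$ time per flip.

After a flip, we report $0$ if some constraint is violated. Otherwise, if $Z\ne\emptyset$, we evaluate $R$, store the result, and empty $Z$. We then report the stored result. This is correct, since the third constraint forces an evaluation at the first valid input. Emptying $Z$ is paid for by the flips that filled it.

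It remains to pay $O(n^b)$ for each evaluation. Consider the valid inputs at two consecutive evaluations. They differ in $(D_0,\ldots,D_q,s)$. If they agree on $D_0$, then they agree on $s$, because the key is binding. Hence they differ in some $D_i$. The outputs of the encoding circuit in region $i$ then differ in at least $n^{a_i}\ge n^b$ positions, so at least $n^b$ flips separate the two evaluations. Likewise, at least $n^b$ flips precede the first evaluation, as $D_0\ne0$ at that time.
\end{proof}

By Lemma~\ref{Lem:Naor} and the Borel--Cantelli lemma, the key is almost surely binding for all large $n$. This shows the first part of Theorem~\ref{Thm:Seal}.

\subsection{From a worst-case structure to a staged algorithm}\label{subsec:Unseal}
Let $\mathcal M$ be a data structure for $\Seal(R)$. Given $\kappa,c,D_1,\ldots,D_q,s,o$, a \emph{run} of $\mathcal M$ consists of the following steps. To \emph{load} a region means to evaluate its circuits and to flip the bits of all its wires that carry a $1$.
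\begin{enumerate}
\item Preprocess $\mathcal M$ with key $\kappa$. Load data region $0$, where $D_0$ is $c$ padded with ones.
\item For $i=1,\ldots,q$, load data region $i$ with $D_i$.
\item Load the opening region with $s$ and $o$, and return the last answer of $\mathcal M$.
\end{enumerate}
If $o$ opens $c$ to $s$, then the final input is valid and the correct answer is $R(D_1,\ldots,D_q,s)$. Note that $s$ and $o$ are not used before the last step.

Now assume the hypothesis of the second part of Theorem~\ref{Thm:Seal}. There are countably many programs, and countably many choices of constants in their time bounds. So there are one program $\mathcal M$, one choice of constants, and one $n_0$, such that $\mathcal M$ meets its guarantees for all $n\ge n_0$ on a set of key sequences of positive measure. Let $p_n$ be the fraction of keys for which it meets them at size $n$. The keys for different sizes are independent, so $\prod_{n\ge n_0}p_n>0$, and therefore $p_n\to1$.

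For such a key, the first step of a run takes polynomial expected time. Loading data region $i$ takes expected time $O(n^{a_i+1+e})$, and loading the opening region takes expected time $O(n^{\ell+k+e})$. We abort the run, and count it as a failure, if one of these $q+2$ parts exceeds its bound by a factor of more than $100(q+2)$. The time bounds now hold for every key and every choice of random bits.

Fix $D_1,\ldots,D_q,s$. Choose a uniform key and let $(c,o)$ be the output of $\Com$ for $s$. By Markov's inequality, the run returns $R(D_1,\ldots,D_q,s)$ with probability at least $p_n(2/3-1/100)$, which exceeds $0.65$ for large $n$. Whether the run returns this value can be decided from $(\kappa,c,o)$ by a randomized polynomial-size circuit in which $D_1,\ldots,D_q,s$ are hard-wired. Hence, if we instead take $(\kappa,c,o)$ from the sampler of Lemma~\ref{Lem:Naor}, the success probability is at least $0.6$ for large $n$. This holds uniformly over all $D_1,\ldots,D_q,s$, since otherwise the worst choice for each $n$ would give a distinguisher.

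With this sampler, $\kappa$ and $c$ do not depend on $s$, so the run is a staged algorithm for $R$. During preprocessing, it calls the sampler and performs the first step. When $D_i$ arrives, it loads data region $i$. When $s$ arrives, it forms $o=(o_{i,s_i})_i$ and performs the last step. A majority vote over constantly many independent copies raises the success probability to $2/3$. This completes the proof of Theorem~\ref{Thm:Seal}. \qed

\section{Reduction to Staged Algorithms}\label{sec:Reduction}
In this section, we prove Theorem~\ref{Thm:Reduction}. The method is global rebuilding~\cite{Overmars}. Wulff-Nilsen~\cite{WN} uses it to remove a limit on the number of updates, and Nanongkai et al.~\cite{NSW} use it at several scales, as we do here. We include the details for completeness.

\paragraph{Versions:}
Time is measured by the number of updates so far, and we keep a log of the recent ones. A \emph{version} of stage $i$ records one execution of that stage. It consists of a search tree of the cells written by the execution, a pointer to the version of stage $i-1$ on top of which it ran, and a time stamp $\tau$. The preprocessing of the staged algorithm acts as the only version of stage $0$. We maintain that the inputs $y_1,\ldots,y_i$ along the chain of pointers describe the dynamic input at time $\tau$.

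A cell is read by searching along the chain, in $O(\log n)$ time. A finished version is never modified. During preprocessing, we create a version of each stage with stamp $0$, using $x=0^N$ and empty lists.

\paragraph{Updates:}
For $i<j$, whenever the time $\tau$ is a multiple of $h_{i+1}$, we start building a version of stage $i$ with stamp $\tau$. We spread this work evenly over the next $h_{i+1}$ updates. For $i=j$, we build a new version in full after every update and report its output.

For $i=1$, the input is a private copy of $x$, which we first bring forward to time $\tau$ using the log. For $i>1$, we build on the newest version of stage $i-1$ that is finished at time $\tau$, and $y_i$ is the list of flips made between its stamp and time $\tau$. Versions of stage $i-1$ are started every $h_i$ updates and are finished within $h_i$ updates. So the list has at most $2h_i$ entries, as required.

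\paragraph{Correctness and performance:}
For a fixed update sequence, the chain behind each answer is an execution of the staged algorithm on fixed inputs with independent random bits. The answer is therefore correct with probability at least $2/3$. The work per update for stage $i$ is $O(Th_i\log n/h_{i+1})=O(Tn^j\log n)$, and there are $O(1)$ stages. Since the $h_i$ decrease geometrically, a version of stage $i$ is no longer needed $O(h_{i+1})$ updates after its stamp. Thus $O(1)$ blocks of memory per stage suffice, reused in cyclic order. \qed

\section{A Near-Linear Gap}\label{sec:Gap}
For an integer $b\ge3$, define the task $\Sat_b$ with $q=0$ and $\ell=1$. The string $s\in\bits^n$ is a padded description of a circuit with $t=\lfloor(b-1)\log n\rfloor$ inputs, and $\Sat_b(s)=1$ if this circuit is satisfiable. Malformed strings get the value $0$. Trying all assignments takes time $O(n^b)$. The next lemma is the usual splitting of the variables.

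\begin{Lem}\label{Lem:Sat}
Let $P\ge b$ be a constant, let $\gamma=1/(4P)$, and let $n$ be large. Suppose that, after $O(n^P)$ preprocessing time, an algorithm computes $\Sat_b(s)$ for any given $s\in\bits^n$ in time $O(n^{b-2})$, correctly with probability at least $0.55$. Then for every $v$ with $2P\log n\le v\le3P\log n$, satisfiability of circuits with $v$ inputs and descriptions of at most $2^{\gamma v}$ bits can be decided in randomized time $2^{(1-\gamma)v}$.
\end{Lem}
\begin{proof}
Preprocess $O(v)$ independent copies of the algorithm. For each assignment to the first $v-t$ inputs of the circuit, give the restricted circuit to all the copies, take the majority, and roll their memories back. The restricted circuit has a description of $O(2^{\gamma v})=O(n^{3/4})$ bits, so it fits into $s$. Each majority is wrong with probability at most $2^{-v}/3$, so all are correct with probability at least $2/3$. As $2^t\ge n^{b-1}/2$, the total time is
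\[
  v^{O(1)}\left(n^P+2^{v-t}n^{b-2}\right)\le v^{O(1)}\left(2^{v/2}+2^{(1-1/(3P))v}\right)\le2^{(1-\gamma)v}.\qedhere
\]
\end{proof}

We can now prove Theorem~\ref{Thm:Gap}. Let $e=b-k-3$, and choose $b$ so large that $e\ge0$, $(1-\eps)(b+2)\le e$, and $\eps(b+2)\ge3$. The problem $\Seal(\Sat_b)$ has $N=n^{b+2}$, and its keys have $3n^2\le N^\eps$ bits. By Theorem~\ref{Thm:Seal}, it has constant amortized update time for almost all keys.

Suppose that it has worst-case update time $O(N^{1-\eps})=O(n^e)$ for a set of key sequences of positive measure. Then $\Sat_b$ has a staged algorithm with the single cost $1+k+e=b-2$, and with preprocessing time $O(n^P)$ for some constant $P\ge b$. Every large $v$ lies in the range of Lemma~\ref{Lem:Sat} for some $n$, so the circuit hypothesis fails. \qed

\section{Removing the Key}\label{sec:NoKey}
In this section, we prove Theorem~\ref{Thm:NoKey}. We need three known tools.

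\paragraph{Hard graphs:}
A proof system for a language is a polynomial-time verifier which accepts some proof for each member and no proof for any other string. If there is no optimal propositional proof system, then for every proof system for tautologies, there is a sequence $\psi_1,\psi_2,\ldots$ of tautologies, with $\psi_j$ computable in time $j^{O(1)}$, whose shortest proofs are not bounded by any polynomial in $j$~\cite{KP}. By NP-completeness, the same holds for proof systems for non-Hamiltonian directed graphs.

\paragraph{Commitments keyed by a graph:}
Injective one-way functions give a keyless bit commitment which is perfectly binding and computationally hiding~\cite{GL}. On top of it we use the scheme of Feige and Shamir~\cite{FS}, whose key is a directed graph $G$ on $h\le n$ vertices.

To commit to $0$, choose a random permutation $\pi$ and commit to each entry of the adjacency matrix of $\pi(G)$. The opening reveals $\pi$ and opens all the entries. To commit to $1$, commit to each entry of the all-ones $h\times h$ matrix. The opening reveals a random ordering of the vertices and opens as $1$ the $h$ entries of the cycle that it defines. A commitment that opens both ways exhibits a Hamiltonian cycle of $\pi(G)$. So $G$ is binding if it is non-Hamiltonian.

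Given a Hamiltonian cycle $C$ of $G$, one can instead \emph{equivocate}: commit to $\pi(G)$, open it as $0$ in the normal way, and open it as $1$ using $\pi(C)$. The first case has exactly the honest distribution. The second differs from it only in the contents of unopened entries, so it is indistinguishable from it. We use the same graph in all positions of a string, and we let $k$ be the constant of Section~\ref{sec:Seal} for this scheme.

\paragraph{Garbled circuits:}
One-way functions give the following randomized polynomial-time procedure~\cite{Yao,BHR}. From a circuit of size $S=n^{O(1)}$, it produces a garbled circuit $D$ of size $Sn^{O(1)}$ and two $n$-bit labels for each input wire. Let $s(z)$ be the sequence of labels selected by an input $z$. The value of the circuit on $z$ can be computed from $(D,s(z))$ in time $Sn^{O(1)}$. If $z$ and $z'$ have the same value, then $(D,s(z))$ and $(D,s(z'))$ are indistinguishable. The exponents of the overhead do not depend on $S$.

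\subsection{The proof system}
The function $\Sat_b$ has circuits of size $n^{b+O(1)}$, constructible in polynomial time. So there is an integer $d\ge k+2$, independent of $b$, such that their garbled versions have size and evaluation time at most $n^{b+d}$. Let $R(D,s)$ be the task of evaluating such a garbled circuit, with output $0$ if the time bound is exceeded. It has $q=1$ and $\ell=2$, and its sealed version has $N=n^{b+d+2}$. Put $e=b-k-5$ and fix $b$ so that $e\ge0$ and $(1-\eps)(b+d+2)\le e$. We may assume that $p\ge2$.

Consider a graph $G$ with at most $n$ vertices, a program $\mathcal M$ of at most $n$ bits, and a string $z\in\bits^n$. The \emph{test} for $(G,\mathcal M,z)$ is the following experiment. Garble $\Sat_b$ to get $D$ and $s=s(z)$, and commit to $s$ using the key $G$. Perform the run from Section~\ref{subsec:Unseal}, with the regions of $\Seal(R)$ laid out for the key $G$, but without handing the key to $\mathcal M$. The program $\mathcal M$ is interpreted on a fixed universal machine. Abort if the last step takes more than $n^{b-2}$ time or if the other steps take more than $N^{p+1}$ time. The test \emph{succeeds} if the run returns $\Sat_b(z)$.

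Let $z_0$ and $z_1$ be fixed descriptions of an unsatisfiable and a satisfiable circuit. Since $\mathrm{prBPP}=\mathrm{prP}$, there is a deterministic polynomial-time algorithm which, given $(1^n,G,\mathcal M)$, accepts if the tests for $z_0$ and $z_1$ both succeed with probability at least $0.65$, and rejects if one of them succeeds with probability at most $0.6$.

\begin{Lem}\label{Lem:Sound}
There is an $n_0$ such that, if $(1^n,G,\mathcal M)$ is accepted and $n\ge n_0$, then $G$ is non-Hamiltonian.
\end{Lem}
\begin{proof}
Suppose that an accepted triple has a Hamiltonian graph $G$. The tests for $z_0$ and $z_1$ succeed with probability more than $0.6$. Every $z$ has the same value as $z_0$ or $z_1$. By the security of garbling, the test for $z$ succeeds with probability at least $0.6-o(1)$. Now replace the honest commitment by an equivocal one. The success probability is still at least $0.55$ for large $n$. Since security holds against circuits, the error terms are uniform over $G$, $\mathcal M$, and $z$.

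In the modified test, nothing depends on $z$ before the last step. In the last step, we select the labels and the openings and load the opening region, in total time $O(n^{b-2})$. We thus have an algorithm as in Lemma~\ref{Lem:Sat} for this value of $n$, with a constant $P$ that depends only on the constants fixed above. Its description consists of $\mathcal M$, $G$, and a Hamiltonian cycle, and has $O(n^2)$ bits. For large $n$, the conclusion of that lemma contradicts the non-uniform circuit hypothesis.
\end{proof}

Define a proof of $G$ to be either a pair $(1^n,\mathcal M)$ with $n\ge n_0$ for which the algorithm accepts, or a string long enough for the verifier to check non-Hamiltonicity by exhaustive search. By Lemma~\ref{Lem:Sound}, this is a proof system for non-Hamiltonian graphs.

\subsection{Proving Theorem~\ref{Thm:NoKey}}
Let $G_1,G_2,\ldots$ be non-Hamiltonian graphs without polynomial-size proofs in this system. Let $m$ be an integer such that, for large $j$, the graph $G_j$ is computed in time at most $j^m$ and has at most $j^m$ vertices. Our problem is $\Seal(R)$, where the key at size $n$ is fixed to be $G_j$ with $j=\lfloor n^{1/m}\rfloor$. This graph can be computed during preprocessing in $O(n)$ time, so the problem needs no key as input. All the graphs are binding, and Lemma~\ref{Lem:Amortized} gives constant amortized update time.

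Suppose that a structure $\mathcal M$ for this problem has preprocessing time $O(N^p)$ and worst-case update time $O(N^{1-\eps})=O(n^e)$. Let $n=j^m$ and consider a test for $G_j$ and $\mathcal M$. The last step takes expected time $O(n^{2+k+e})=O(n^{b-3})$, and the other steps take expected time $O(N^p)$. The universal machine adds at most a polylogarithmic factor. By Markov's inequality, the test is aborted with probability $o(1)$, so it succeeds with probability at least $2/3-o(1)$. Hence $(1^n,\mathcal M)$ is a proof of $G_j$ for all large $j$. It has length $O(j^m)$, a contradiction. \qed

\section{Deamortization When Search Is Easy}\label{sec:Converse}
In this section, we prove Theorem~\ref{Thm:Converse}. Let $\mathcal A$ be a deterministic structure whose preprocessing and first $t$ updates take total time at most $C(N+t)$, for a constant $C$ and all $t$. Call a state of $\mathcal A$ \emph{robust} if every sequence $\sigma$ of updates, started from this state, takes time at most $4C|\sigma|$. We obtain a robust state by dealing with the expensive sequences in advance. Larsen and Williams~\cite{LW} use a similar step for matrix-vector queries in the cell-probe model.

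\begin{Lem}\label{Lem:Robust}
Under the assumption of Theorem~\ref{Thm:Converse}, a robust state for any given input $x$ can be computed in time $N^{1+o(1)}$.
\end{Lem}
\begin{proof}
Start $\mathcal A$, load $x$, and perform a sequence of updates of the form $\sigma_1\sigma_1\sigma_2\sigma_2\cdots\sigma_r\sigma_r$. Performing $\sigma_i$ twice restores the input to $x$. Call $(\sigma_1,\ldots,\sigma_r)$ a \emph{schedule} if, for every $i$, the first copy of $\sigma_i$ is non-empty and takes time more than $4C|\sigma_i|$. Its \emph{length} is $L=\sum_i|\sigma_i|$. The total time is at least $4CL$ and at most $C(2N+2L)$, so $L\le N$. Hence there is a schedule of maximum length, possibly the empty one. The state after it is robust, since an expensive sequence would extend the schedule.

A schedule can be checked in $O(N)$ time on the word RAM. A nondeterministic RAM computation of this length can be expressed by a circuit of size $N\log^{O(1)}N$, constructible within the same time bound, whose satisfying assignments contain the nondeterministic choices~\cite{GS}. So we can find a longest schedule by binary search on $L$, in time $N^{1+o(1)}$. We then run it.
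\end{proof}

Divide time into intervals of $h=\lceil\sqrt N\rceil$ updates. During each interval, we use Lemma~\ref{Lem:Robust} to build a robust state for the input at the start of the interval, spreading the work evenly. For this we keep a private copy of the input, which is brought up to date at the end of each interval. At the end of the interval, we give its $h$ updates to the new state all at once. This state then serves the next interval and is discarded afterwards. The state for the first interval is built during preprocessing.

Each robust state receives at most $2h$ updates, which take $O(h)$ time in total. We store the memory of each state in its own search tree, so that it can be discarded in constant time. The worst-case update time is $O((N^{1+o(1)}/h+h)\log N)=N^{1/2+o(1)}$. \qed

\section{Concluding Remarks}
Assuming one-way functions, we have shown that amortized and worst-case update time are polynomially separated for fully-dynamic decision problems, provided that some almost-linear time problem has a polynomial dynamic lower bound at all. Under the circuit hypothesis, the gap is $O(1)$ versus $N^{1-\eps}$. A deamortization method must therefore rely on more than the amortized bound and the reversibility of updates.

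Two questions remain. Is there a polynomial gap for a natural fully-dynamic graph problem with a one-bit output? And can the key be removed from Theorem~\ref{Thm:Main} without the additional assumptions of Theorem~\ref{Thm:NoKey}?

\end{document}
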